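\documentclass[11pt]{article}
\usepackage{amsmath,latexsym,amssymb}

\title{\textbf{Linkedness of convex polytopes with many vertices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\fF{{\mathcal F}}
\def\lL{{\mathcal L}}
\def\pP{{\mathcal P}}
\def\qQ{{\mathcal Q}}
\def\rank{{\rm rank}}
\def\sm{\smallsetminus}
\def\zero{\hat{0}}
\def\one{\hat{1}}
\newcommand{\qed}{\hfill $\Box$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

\begin{abstract}
The graph of every $d$-dimensional convex polytope with sufficiently many
vertices is shown to be $\lfloor d/2 \rfloor$-linked. This bound is best
possible and answers a question of Werner and Wotzlaw. The proof rests on
a form of connectivity which survives the deletion of principal ideals and
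filters from a face lattice. The same method gives the minimum linkedness
of graphs of Gorenstein* lattices of any given rank.
\end{abstract}

\section{Introduction and results}
\label{sec:intro}

The connectivity of graphs of convex polytopes has been a recurring theme
in discrete geometry since Balinski~\cite{Ba61} proved that the graph of a
$d$-dimensional polytope ($d$-polytope) is $d$-connected; see~\cite{Ka04}
for a survey.

Linkedness is a more demanding notion. A graph with at least $2k$ vertices
is called \emph{$k$-linked} if any $k$ disjoint pairs of its vertices can
be joined by $k$ disjoint paths. Larman and Mani~\cite{LM70} proved that
graphs of $d$-polytopes are $\lfloor (d+1)/3 \rfloor$-linked and asked
whether they are $\lfloor d/2 \rfloor$-linked; see also
\cite[Problem~20.2.6]{Ka04}. The answer is positive for simplicial
polytopes~\cite{LM70}, for cubical polytopes~\cite{BPU} and, as a
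consequence of~\cite{TW05}, for polytopes of minimum degree at least $5d$.
It is negative in general, since Gallivan~\cite{Ga85} found $d$-polytopes
whose linkedness is only $\lfloor (2d+3)/5 \rfloor$.

Werner and Wotzlaw~\cite{WW11} raised the general lower bound to $\lfloor
(d+2)/3 \rfloor$. Noting that the known counterexamples have few vertices,
they asked \cite[Problem~2]{WW11} whether there is a number $N(d)$ such
that all $d$-polytopes with at least $N(d)$ vertices are $\lfloor d/2
\rfloor$-linked and, more ambitiously, whether $3 \lfloor d/2 \rfloor$ is
such a number. This paper answers the first question; the second remains
open.

\begin{theorem} \label{thm:main}
For every $d \ge 2$ there exists $N(d)$ such that the graph of every
$d$-polytope with at least $N(d)$ vertices is $\lfloor d/2
\rfloor$-linked.
\end{theorem}

Thus, in each dimension, the question of Larman and Mani has a positive
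answer for all but finitely many combinatorial types. The value $\lfloor
d/2 \rfloor$ cannot be increased for any number of vertices greater than
$d+1$ \cite[Theorem~2.3]{WW11}.

The proof has two ingredients. The first is a reduction procedure which
applies to all Gorenstein* lattices. Used on its own, it gives the
following bound. In view of Gallivan's examples, the bound is sharp for
every $d$; the case $d=6$ settles \cite[Problem~1]{WW11}.

\begin{theorem} \label{thm:goren}
The graph of every Gorenstein* lattice of rank $d+1 \ge 2$ is $\lfloor
(2d+3)/5 \rfloor$-linked.
\end{theorem}

The second ingredient depends on convexity.

\begin{theorem} \label{thm:indep}
For every affinely independent set $X$ of vertices of a polytope, the
graph of the polytope has a complete minor rooted at $X$.
\end{theorem}

Lemma~\ref{lem:conn} uses an idea of Athanasiadis and Kallipoliti~\cite{AK},
who showed that the proper part of a Gorenstein* lattice stays
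Cohen--Macaulay when the edges of an interval are deleted. They use meets
and joins to see that the deletion induces, in each interval, a deletion
of the same kind or that of a principal ideal or filter, and then control
what is left by duality and the nerve lemma. Section~\ref{sec:frames}
applies these two tools in that lemma and considers similar deletions for
graphs labeled by a lattice. Background is
collected in Section~\ref{sec:pre}, the reduction procedure and
Theorem~\ref{thm:goren} occupy Section~\ref{sec:red}, and
Theorems~\ref{thm:indep} and~\ref{thm:main} are proven in
Section~\ref{sec:poly}. Section~\ref{sec:rem} lists open questions.

\section{Preliminaries}
\label{sec:pre}

This section sets up terminology and states the known results which will
be used. General references are \cite{Bj95} \cite{Sch03}
\cite[Chapter~3]{StaEC1}.

\medskip
\noindent
\textbf{Graphs}. Graphs are finite. A set of vertices is called
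\emph{connected} if it is nonempty and induces a connected subgraph. A
path may have a single vertex; its \emph{end} is its last vertex. Suppose
that a path $R$ meets a family of disjoint paths only in its first vertex
$w$. To \emph{reroute along} $R$ means to take the member of the family
which contains $w$ and replace its part from $w$ on by $R$.

A \emph{model} of a graph $H$ in a graph $\Gamma$ is a family of disjoint
connected sets $B_p$ in $\Gamma$, one for each vertex $p$ of $H$, such
that $B_p$ and $B_q$ are joined by an edge whenever $p$ and $q$ are
adjacent. A model exists if and only if $H$ is a minor of $\Gamma$. A
\emph{complete minor rooted at} a set $X$ of vertices of $\Gamma$ is a
model of the complete graph on $X$ with $x \in B_x$ for all $x \in X$.

\begin{theorem} \label{thm:known}
\begin{itemize}
\itemsep=0pt
\item[{\rm (a)}] {\rm (Robertson--Seymour~\cite{RS95})}
Every $2k$-connected graph with a $K_{3k}$ minor is $k$-linked.
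\item[{\rm (b)}] {\rm (Mader~\cite{Ma67})}
For every $m$ there exists $D$ such that all graphs without a $K_m$ minor
have average degree less than $D$.
\end{itemize}
\end{theorem}

We will need the following well known matroid version of Menger's theorem.

\begin{lemma} \label{lem:menger}
Let $Y$ and $\Sigma$ be disjoint sets of vertices of a graph and assign a
vector in some vector space to each element of $\Sigma$. Call a path
direct if it starts in $Y$ and meets $\Sigma$ exactly in its end. Then
either there are $|Y|$ disjoint direct paths whose ends have linearly
independent vectors, or there are a set $T$ of vertices and a subspace $S$,
with $|T| + \dim S < |Y|$, such that the end of every direct path avoiding
$T$ has its vector in $S$.
\end{lemma}

\noindent
\emph{Proof.} The sets of ends of disjoint direct paths are the independent
sets of a matroid (a gammoid) on $\Sigma$. By Menger's theorem, the rank of
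$A \subseteq \Sigma$ is the least size of a set meeting all direct paths
which end in $A$. Apply Edmonds' intersection theorem
\cite[Theorem~41.1]{Sch03} to this matroid and the one defined by the
vectors.
\qed

\medskip
\noindent
\textbf{Lattices}. A finite graded lattice $\lL$ of rank $r$ is
\emph{Gorenstein*} (over a fixed field) if $r \le 1$, or if the order
complex of $\overline{\lL} = \lL \sm \{\zero, \one\}$ and all its links
have the homology of spheres of their respective dimensions. Closed
intervals of such a lattice are again Gorenstein*. They are atomic and
coatomic \cite[Corollary~3.9.5]{StaEC1}, and those of rank two have exactly
four elements. In particular, $\lL$ has at least $r$ atoms. Alexander
duality (see \cite[Lemma~70.1 and Theorem~70.2]{Mu84}) gives
\begin{equation} \label{eq:dual}
\widetilde{H}_0 (\overline{\lL} \sm K) \ \cong \ \widetilde{H}^{r-3} (K)
\end{equation}
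for $r \ge 3$ and $K \subseteq \overline{\lL}$, where posets stand for
their order complexes.

The \emph{graph} $G(\lL)$ has the atoms of $\lL$ as vertices, two of them
being adjacent if their join has rank two. We identify its edges with the
elements of rank two. If $g$ covers an atom $u$, then $u_g$ denotes the
other atom below $g$.

\medskip
\noindent
\textbf{Polytopes}. We identify the faces of a $d$-polytope with those of
the $(d+1)$-dimensional pointed cone over it, so that affine independence
of vertices becomes linear independence of rays. The face lattice $\lL$ is
Gorenstein* of rank $d+1$ and $G(\lL)$ is the graph of the polytope. The
interval $[a, \one]$ is the face lattice of the image of the cone modulo
the span of $a$. Hence, a linear form which vanishes on $a$ and is positive
somewhere on a face $b > a$ is positive on $a' \sm a$ for some face $a'
\le b$ covering $a$.

\begin{lemma} {\rm (\cite{Ba61} \cite[Theorem~3.1]{Sa67})} \label{lem:half}
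Let $\varphi$ be an affine function which is positive somewhere on a
polytope. The vertices with $\varphi > 0$ form a connected set, which
contains a neighbor of every vertex with $\varphi = 0$.
\end{lemma}

\section{Frames}
\label{sec:frames}

This section introduces a connectivity property of graphs labeled by a
Gorenstein* lattice $\lL$ and shows that it is stable under two kinds of
deletion.

Let $V$ be a set of vertices of a graph $\Gamma$ and let $c: V \to \lL \sm
\{\zero\}$ be a map. We call $c(w)$ the \emph{carrier} of $w$ and set
\[ V(b) = \{ w \in V : c(w) \le b \}, \qquad V(a,b) = V(b) \sm V(a) \]
for $a \le b$ in $\lL$. The sets $V(p)$, where $p$ is an atom, are called
\emph{blocks}.

\begin{definition} \label{def:frame}
The set $V$, equipped with $c$, is a frame over $\lL$ if the following
hold for all $a < b$ in $\lL$.
\begin{itemize}
\itemsep=0pt
\item[{\rm (F1)}] The set $V(a,b)$ is connected.
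\item[{\rm (F2)}] Given $w \in V(b)$ and $T \subseteq V$ with $|T| <
\rank\, [a,b]$, there exist $a' \le b$ covering $a$, with $V(a,a') \cap T
= \varnothing$, and a path from $w$ to $V(a,a')$ all of whose vertices
other than $w$ lie in $V(a,b) \sm T$.
\end{itemize}
\end{definition}

Adding edges to $\Gamma$ preserves these conditions. A special case of
(F2) is that
\begin{equation} \label{eq:dom}
\mbox{if $b$ covers $a$, then every vertex of $V(a)$ has a neighbor in
$V(a,b)$.}
\end{equation}
Thus, maximal chains of $\lL$ give rise to dominating models in the sense
of Illingworth and Wood~\cite{IW}.

\begin{proposition} \label{prop:standard}
The vertex set of $G(\lL)$, with $c(p) = p$, is a frame over $\lL$.
\end{proposition}

The proof requires two lemmas. The first follows the method of
\cite[Proposition~4.2]{AK}. Its part (i) is a version of Balinski's
theorem; see \cite{Bar73, Fl} for related versions.

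\begin{lemma} \label{lem:conn}
Let $\lL$ have rank $r$ and let $U$ be a set of atoms. The atoms not in
$U$ form a connected set in $G(\lL)$ if either {\rm (i)} $|U| \le r-2$, or
{\rm (ii)} $U$ is the set of atoms below some $a < \one$.
\end{lemma}

\noindent
\emph{Proof.} We use induction on $r$, the cases $r \le 2$ being clear.
Let $K$ consist of the $x \in \overline{\lL}$ with $x \ge p$ for some $p
\in U$. We claim that $\widetilde{H}^{r-3}(K) = 0$, and may assume that $U
\neq \varnothing$. In case (i), $K$ is covered by the cones $[p, \one)$,
for $p \in U$, and their nonempty intersections are cones. By the nerve
lemma \cite[Theorem~10.6]{Bj95}, $K$ is homotopy equivalent to a complex
with at most $r-2$ vertices, which proves the claim. In case (ii), the
inequalities $x \ge x \wedge a \le a$ show that $K$ is contractible.

By (\ref{eq:dual}), the order ideal $\overline{\lL} \sm K$ is connected.
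The atoms below any one of its elements form a connected set by induction,
and comparable elements lie above a common atom. The result follows.
\qed

\begin{lemma} \label{lem:lift}
Suppose that Proposition~\ref{prop:standard} holds for $\lL$ and that $V$
satisfies {\rm (F1)}. Let $a < b$, let $T \subseteq V$ with $|T| < \rank\,
[a,b]$, and let $p_0 \le b$ be an atom with $p_0 \not\le a$ and $V(p_0)
\cap T = \varnothing$. Then there exists $a' \le b$ covering $a$, with
$V(a,a') \cap T = \varnothing$, such that each vertex of $V(p_0)$ is joined
to $V(a,a')$ by a path in $\{ w \in V(b) \sm T : c(w) \wedge a = \zero
\}$.
\end{lemma}

\noindent
\emph{Proof.} For each $t \in T \cap V(a,b)$ choose an atom $\pi(t) \le
c(t)$ with $\pi(t) \not\le a$, different from $p_0$ if possible. Apply
(F2) in $G(\lL)$ to $p_0$ and the set of chosen atoms. This yields an
element $a' \le b$ which covers $a$ and lies above no $\pi(t)$, and a path
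$p_0, p_1,\dots,p_\ell$ of atoms below $b$ and not below $a$, such that
$p_\ell \le a'$ and none of $p_1,\dots,p_\ell$ was chosen. Clearly,
$V(a,a')$ avoids $T$.

The sets $V(p_{i-1} \vee p_i)$ are connected and $(p_{i-1} \vee p_i)
\wedge a = \zero$. If one of them contained some $t \in T$, then $c(t) \ne
p_0$ would force $\pi(t) \in \{p_1,\dots,p_\ell\}$, which is impossible.
Hence the union of these sets and $V(p_0)$ contains the required paths.
\qed

\bigskip
\noindent
\emph{Proof of Proposition~\ref{prop:standard}.} Condition (F1) is
Lemma~\ref{lem:conn} (ii) for $[\zero, b]$. We prove (F2) by induction on
the rank $r$ of $\lL$, and may assume that $b = \one$ and $T \subseteq
V(a,b)$.

Suppose first that $w \in V(a) \cup T$ and choose a maximal chain $\zero =
e_0 < e_1 < \cdots < e_r$ with $e_1 = w$. If $V(e_{i-1}, e_i)$ meets
$V(a)$, then $e_{i-1} \wedge a < e_i \wedge a$. Since $\rank(a) + |T| <
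r$, some $V(e_{i-1}, e_i)$, necessarily with $i \ge 2$, avoids $V(a) \cup
T$. This set contains a neighbor of $w$, because $[w, e_i]$ is atomic.
Passing to that neighbor, we may assume that $w \in V(a,b) \sm T$.

If $a = \zero$, take $a' = w$. Otherwise $|T| \le r-2$ and
Lemma~\ref{lem:conn} (i) gives a path from $w$ to $V(a)$ avoiding $T$. Let
$p$ be its first vertex in $V(a)$ and let $w'$ be the preceding one. The
set $V \sm \{p\}$, with carriers $x \vee p$, satisfies (F1) over $[p,
\one]$, and the block of $p_0 = w' \vee p$ is $\{w'\}$. By induction,
Lemma~\ref{lem:lift} applies to $[p, \one]$ and shows how to continue the
path from $w'$.
\qed

\begin{proposition} \label{prop:delete}
Let $V$ be a frame over $\lL$ and let $u$ be an atom. Then the sets
\[ V \sm V(u) \qquad \mbox{and} \qquad W = \{ w \in V : c(w) \not\ge u \},
\]
with carriers $c(w) \vee u$, are frames over $[u, \one]$.
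\end{proposition}

\noindent
\emph{Proof.} Let $u \le a < b$. The first deletion does not change
$V(a,b)$, so there is nothing to prove. For the second, we have $W(a,b) =
V(a,b) \cap W$.

A vertex $w \in W(a,b)$ lies in the connected set $V(c(w) \wedge a, c(w))
\subseteq W(a,b)$. This set contains $V(p)$ for some atom $p \le b$ with
$p \not\le a$. Such atoms form a connected set in $G(\lL)$ by
Lemma~\ref{lem:conn}. For two adjacent ones $p$ and $q$, the connected set
$V(p \vee q)$ lies in $W(a,b)$. This proves (F1).

Now let $w \in W(b)$ and $T$ be as in (F2). Since $[c(w), b]$ is coatomic,
it has a coatom $b^- \not\ge u$. Set $a^- = a \wedge b^-$. Then $a^- < a$,
so that $\rank\, [a^-, b^-] \ge \rank\, [a,b]$, and $V(a^-, b^-) \subseteq
W(a,b)$. By (F2) for $V$, we can walk from $w$ through $W(a,b) \sm T$ to a
set $V(a^-, e) \subseteq W(a,b) \sm T$, where $a^- < e \le b^-$. This set
is connected and contains $V(p_0)$ for some atom $p_0 \not\le a$.
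Lemma~\ref{lem:lift} supplies the rest of the path, inside $W(a,b)$.
\qed

\medskip
Note that the block of $W$ which corresponds to a cover $h$ of $u$ is
$V(u_h)$.

\section{Gorenstein* lattices}
\label{sec:red}

This section shows how to pass from a linking problem over $\lL$ to one
over an upper interval of $\lL$, and deduces Theorem~\ref{thm:goren}. The
technique of rerouting an extremal family of paths goes back to
\cite{LM70}.

A \emph{problem} $\Pi$ over $\lL$ consists of a graph $\Gamma$, a frame
$V$ over $\lL$ in $\Gamma$, and disjoint pairs of vertices of $\Gamma$,
called \emph{terminals}. A block without terminals is \emph{free}. We
require that every terminal outside $V$ be \emph{attached}, meaning that
it has a neighbor in every free block. The problem is \emph{solvable} if
its pairs can be joined by disjoint paths in $\Gamma$.

Let $\lambda$ be a positive integer. An element $a \in \lL$ is
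\emph{$\lambda$-heavy} if $[a, \one]$ has at least $\lambda$ elements; the
same term is used for the block of a $\lambda$-heavy atom. These elements
form an order ideal. A terminal outside $V$ is \emph{$\lambda$-firm} if it
has a neighbor in every $\lambda$-heavy block. Give a pair the weight
\[ \begin{cases}
4, & \text{if both terminals are in $V$,} \\
3, & \text{if exactly one is in $V$ and the other is not $\lambda$-firm,} \\
2, & \text{if exactly one is in $V$ and the other is $\lambda$-firm,} \\
1, & \text{if neither is in $V$,}
\end{cases} \]
and let $\omega_\lambda(\Pi)$ be the total weight. Then $V$ contains at
most $\omega_\lambda(\Pi)/2$ terminals, and $\omega_\mu(\Pi) \le
\omega_\lambda(\Pi)$ for $\mu \ge \lambda$.

An \emph{ascent} of a path in $V$ is a step from $w$ to $w'$ with $c(w')
\not\le c(w)$. A path without ascents is \emph{descending}. Every $w \in
V$ is joined to a block by a descending path. Indeed, if $c(w)$ is not an
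atom, one can walk in the connected set $V(c(w))$ until the carrier first
drops, and then repeat.

\begin{proposition} \label{prop:reduce}
Let $\lambda \le \mu$ and let $\Pi$ be a problem over $\lL$ with
$\omega_\lambda(\Pi) \le 2\, \rank(\lL)$. Suppose that a descending path
joins some terminal to a $\mu$-heavy block $V(u)$. Then there is a problem
$\Pi'$, whose solvability implies that of $\Pi$, such that either
\begin{itemize}
\itemsep=0pt
\item[{\rm (a)}] $\Pi'$ is over $[u, \one]$ and $\omega_\mu(\Pi') \le
\omega_\lambda(\Pi) - 2$; or
\item[{\rm (b)}] $\Pi'$ is over $[g, \one]$ for a $\mu$-heavy cover $g$ of
$u$, and $\omega_\lambda(\Pi') \le \omega_\lambda(\Pi) - 4$.
\end{itemize}
Moreover, $\Pi'$ has no more pairs than $\Pi$, its graph is a minor of
$\Gamma$, and its frame $V'$ is obtained from $V$ by the operations of
Proposition~\ref{prop:delete} and by adding edges.
\end{proposition}

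\noindent
\emph{Proof.} In each case we will choose $V'$, possibly join one pair by
a path outside $V'$ and delete that path, and contract disjoint connected
sets, each containing at most one terminal and at most one vertex of $V'$.
A contracted set takes over the roles of that terminal and that vertex. A
terminal of $V$ \emph{leaves} if it does not end up in $V'$.

The block of $V'$ indexed by $f$ contains a block $V(p)$ with $p \le f$,
and terminals in $V'$ stay in place. Hence the terminals outside $V$
remain attached, and the firm ones remain firm. It therefore suffices to
check attachment for the terminals which leave. The weight of any pair
drops by at least the number of its terminals which leave. We will also
use the following observation.

\begin{itemize}
\item[$(*)$] Suppose that a terminal $y$ is alone in a $\lambda$-heavy
block $V(p)$ disjoint from $V'$ and has a neighbor in every block of $V'$.
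Then the weight of its pair can be lowered by at least two.
\end{itemize}
Indeed, if the partner of $y$ was outside $V$ and $\lambda$-firm, we join
the pair through $V(p)$. Otherwise the weight goes from $3$ to $1$, or
from $4$ to at most $2$.

If $V(u)$ contains terminals, take $V' = V \sm V(u)$. By (\ref{eq:dom}),
these terminals have neighbors in all blocks of $V'$. Thus (a) holds,
either because at least two of them leave or by $(*)$.

From now on assume that $V(u)$ is free. Let $X$ be the set of terminals in
$V$ and let $W$ be as in Proposition~\ref{prop:delete}. Let $g$ be equal
to $u$ or to a $\mu$-heavy cover of $u$. A \emph{$g$-routing} is a family
of disjoint paths in $V$, one starting at each element of $X$, such that
every path meets $V(g) \cup W$ exactly in its end and at least one end
lies outside $W$.

There exists a $u$-routing. Indeed, since $|X| \le \rank(\lL)$, condition
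(F2) and Menger's theorem give $|X|$ disjoint paths from $X$ to the union
of the blocks. Cut them at their first vertices in $V(u) \cup W$. If none
ends in $V(u)$, reroute along a final segment of the given descending
path, which avoids $W$.

Choose $g$ and a $g$-routing $\pP$ with the fewest ascents and, subject to
this, with the fewest ends in $V(g)$. If all ends in $V(g)$ lie in $V(u)$,
we take $g = u$. Let $n \ge 1$ be the number of ends in $V(g) \sm W$, and
call a set \emph{clean} if no path meets it.

\medskip
\noindent
\textbf{Claim.} \emph{Suppose that $n \ge 2$.}
\begin{itemize}
\itemsep=0pt
\item[(i)] \emph{If $h \ne g$ covers $u$ and $V(u_h)$ is clean, then so is
$V(u,h)$.}
\item[(ii)] \emph{If $g \ne u$, $f$ covers $g$ and $W(g,f)$ is clean, then
so is $V(g,f)$.}
\end{itemize}

Suppose (i) fails and reroute along a shortest path in $V(u,h)$ from $\pP$
to $V(u_h)$. This path is descending and the result is a $g$-routing,
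since $n \ge 2$. By minimality, the discarded segment has no ascent.
Therefore it ends in $V(h) \cap (V(g) \cup W) = V(u) \cup V(u_h)$, and
hence in $V(u)$. The number of ends in $V(g)$ has thus dropped, a
contradiction.

For (ii), let $h$ be the element other than $g$ strictly between $u$ and
$f$. Then $V(u_h) \subseteq W(g,f)$, so $V(u,h)$ is clean by (i). The
vertices of $V(g,f) \sm W$ have carrier $f$ or $h$. If $V(g,f)$ is not
clean, take a shortest path in it from $\pP$ to a vertex whose carrier is
not $f$. If that carrier is $h$, continue within $V(u,h)$ until $V(u_h)$
is reached. This descending path ends at its first vertex in $W$, and
rerouting along it gives a $g$-routing. Again the discarded segment has no
ascent. It therefore ends in $V(f)$, and hence in $V(g)$, which yields the
same contradiction. The claim is proven, and we distinguish three cases.

\medskip
\noindent
\emph{Case 1: $g = u$ and $n \ge 2$.} Take $V' = W$ and contract each path
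to its end. For each free block $V(u_h)$ of $W$, the set $V(u,h)$ is
clean. Contract every component of $V(u,h) \sm W$ into a neighbor in that
block. The sets $V(u,h)$ are pairwise disjoint, so there is no conflict.
By (\ref{eq:dom}), the $n$ terminals which leave are attached, and (a)
holds.

\medskip
\noindent
\emph{Case 2: $g \ne u$, $n \ge 2$ and at least three paths end in
$V(g)$.} If no path ends in $V(u_g)$, prolong one of them by a shortest
path in $V(g)$ from $\pP$ to $V(u_g)$. Now at least one path ends in
$V(u_g)$ and at least two end in $V(g) \sm W$. Take the frame $V' = W \sm
V(u_g)$ over $[g, \one]$, whose blocks are the sets $W(g,f)$ with $f$
covering $g$, and contract each path to its end. For each free block
$W(g,f)$, contract the clean set $V(g,f)$ onto that block, as in Case~1.
All terminals which leave are then attached, by (\ref{eq:dom}) for $V$.
Those in $V(u_g)$ have neighbors in all blocks of $V'$, by (\ref{eq:dom})
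for $W$.

If at least four terminals leave, then (b) holds. Otherwise three leave
and exactly one of them, say $y$, is in the $\lambda$-heavy block
$V(u_g)$. If the partner of $y$ is one of the other two, the total weight
drops by at least $3+1$. If not, it drops by at least $2+2$, in view of
$(*)$. Again (b) holds.

\medskip
\noindent
\emph{Case 3: neither of the above.} We first prolong the paths, without
creating ascents, to a $u$-routing $\qQ$ with exactly one end in $V(u)$.
If $n=1$, prolong the path which ends in the connected set $V(g) \sm W$,
within that set, until it reaches $V(u)$. Otherwise $g \ne u$, exactly two
paths end in $V(g)$, and one end has carrier $g$ while the other has
carrier $u$ or $g$. If the other has carrier $u$, prolong the first within
$V(u,g)$ until it reaches $V(u_g)$. If both have carrier $g$, then (F2)
for $[\zero, g]$ and Menger's theorem give disjoint paths in $V(g)$ from
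them to $V(u) \cup V(u_g)$, which we stop upon arrival. Should both arrive
in the same block, reroute along a shortest path to the other block within
the complement of the first block in $V(g)$, which is connected by (F1).

Let $Q$ be the path of $\qQ$ which ends in $V(u)$ and let $x$ be its
terminal. Take $V' = W$ and contract each of the other paths to its end.
If the partner of $x$ lies outside $V$, then it has a neighbor in the free
block $V(u)$. We join the pair through $Q \cup V(u)$, and (a) holds.

Otherwise, let $K$ be the component containing $x$ of the graph obtained
from $V \sm W$ by deleting the paths other than $Q$. Then $K \supseteq Q
\cup V(u)$. Contract $K$ to $x$. To obtain (a), it suffices to show that
$x$ now has a neighbor in $V(u_h)$ whenever $h$ covers $u$ and either $h$
is $\mu$-heavy or no path of $\qQ$ ends in $V(u_h)$. Fix a path $R$ from
$V(u)$ to $V(u_h)$ whose inner vertices have carrier $h$.

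Suppose that $h$ is $\mu$-heavy. Cutting the paths of $\qQ$ at their first
vertices in $V(h) \cup W$ gives an $h$-routing, so it cannot remove an
ascent. Hence every path of $\qQ$ which meets $V(h)$ ends in $V(h)$. The
first vertex of $R$ outside $K$ therefore lies in $V(u_h)$ or on a path
ending there, as required.

Suppose finally that no path of $\qQ$ ends in $V(u_h)$. Let $w$ be the
last vertex of $R$ which lies in $V(u)$ or on a path of $\qQ$. If $w \in Q
\cup V(u)$, then $K$ has a neighbor in $V(u_h)$. If not, then $c(w) = h$
and the path through $w$ ends outside $V(h)$, so that it has an ascent
from $w$ on. Rerouting along the rest of $R$ gives a $u$-routing with
fewer ascents, a contradiction.
\qed

\bigskip
\noindent
\emph{Proof of Theorem~\ref{thm:goren}.} We show by induction on $r$ that
a problem $\Pi$ with $k$ pairs over a lattice of rank $r$ is solvable if
$\omega_1(\Pi) + k \le 2r+1$. We may assume that $k \ge 1$. If the frame
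contains a terminal, then Proposition~\ref{prop:reduce}, with $\lambda =
\mu = 1$, gives a problem of smaller rank which satisfies the same
condition. Otherwise $2k \le 2r+1$. There are at least $r \ge k$ blocks,
all free, and each pair can be joined through a block of its own.

Now let $r = d+1$ and $k = \lfloor (2d+3)/5 \rfloor$. The graph $G(\lL)$
has at least $r \ge 2k$ vertices. By Proposition~\ref{prop:standard}, any
$k$ disjoint pairs of them form a problem with $\omega_1 + k = 5k \le
2r+1$.
\qed

\section{Polytopes with many vertices}
\label{sec:poly}

This section adds convexity to the picture and proves
Theorems~\ref{thm:indep} and~\ref{thm:main}. Throughout, $\lL$ is the face
lattice of a pointed polyhedral cone of dimension $r$ in ${\mathbb R}^r$.

Suppose that each $w \in V$ has been assigned a vector in the relative
interior of its carrier. We apply linear forms, spans and linear
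independence to vertices by means of these vectors, and write $V^+(b,
\varphi) = \{ w \in V(b) : \varphi(w) > 0 \}$. The following notion is a
relative of the valid representations of van der Holst, Laurent and
Schrijver~\cite{HLS95}.

\begin{definition} \label{def:linear}
We call $V$ a linear frame if, for every face $b$ and every linear form
$\varphi$ which is positive somewhere on $b$, the set $V^+(b, \varphi)$ is
connected and contains a neighbor of every $w \in V(b)$ with $\varphi(w) =
0$.
\end{definition}

Each such set $V^+(b, \varphi)$ contains a block, since $\varphi$ is
positive on a ray of $b$. By Lemma~\ref{lem:half}, the vertex set of a
polytope is a linear frame. Adding edges, or contracting a block to one of
its vertices, clearly preserves linear frames.

\begin{lemma} \label{lem:linear}
Every linear frame is a frame. The two operations of
Proposition~\ref{prop:delete} preserve linear frames, if the vectors are
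taken modulo the span of $u$.
\end{lemma}

\noindent
\emph{Proof.} For (F1), use a form which is nonnegative on the cone and
vanishes on it exactly along $a$. For (F2), choose $\varphi$ which vanishes
on $a$ and on $T$, but not on $b$. Choose its sign so that $\varphi(w) \ge
0$ and $\varphi$ is positive somewhere on $b$. Then $V(a,a') \subseteq
V^+(b, \varphi) \subseteq V(a,b) \sm T$ for some $a' \le b$ covering $a$,
and (F2) follows.

The second statement is immediate for $V \sm V(u)$. To prove it for $W$,
let $b \ge u$ and let $\varphi$ vanish on $u$ and be positive somewhere on
$b$. A vertex $w \in W(b)$ with $\varphi(w) > 0$ is joined within
$V^+(c(w), \varphi) \subseteq W$ to a block. The rays of $b$ on which
$\varphi$ is positive form a connected set by Lemma~\ref{lem:half}. For
two adjacent ones $p$ and $q$, we have $V(p \vee q) \subseteq W^+(b,
\varphi)$. Hence $W^+(b, \varphi)$ is connected.

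Let $w \in W(b)$ with $\varphi(w) = 0$. If $\varphi$ does not vanish on
$c(w)$, then it takes both signs there and $w$ has a neighbor in
$V^+(c(w), \varphi) \subseteq W$. Otherwise, $\varphi$ is positive on $e
\sm c(w)$ for some $e \le b$ covering $c(w)$. Then $e \not\ge u$ and $w$
has a neighbor in $V^+(e, \varphi) \subseteq W$.
\qed

\bigskip
The next statement moves vertices to independent blocks without destroying
the connections between the blocks.

\begin{proposition} \label{prop:move}
Let $V$ be a linear frame over $\lL$, let $H$ be a spanning subgraph of
$G(\lL)$, and let $\Sigma$ consist of the vertices of $V$ whose carrier is
a vertex or an edge of $H$. Suppose that $X \subseteq V$ has at most $r$
elements and that $X \cap \Sigma$ is linearly independent. Then $H$ has a
model $(B_p)$ in $V$, with $V(p) \subseteq B_p$, such that the elements of
$X$ lie in distinct sets $B_p$ and the corresponding rays $p$ are linearly
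independent.
\end{proposition}

\noindent
\emph{Proof.} No block contains two elements of $X$, so we may contract
each block to a vertex. Apply Lemma~\ref{lem:menger} in $V$ to $Y = X \sm
\Sigma$ and $\Sigma$, with vectors taken modulo the span of $X \cap
\Sigma$. Suppose that its second alternative holds. Since
\[ |X \cap \Sigma| + \dim S + |T| \ < \ |X| \ \le \ r, \]
some nonzero form $\varphi$ vanishes on $T$ and on the preimage of $S$.
Pick $y \in Y \sm T$ and choose the sign of $\varphi$ so that $\varphi(y)
\ge 0$ and $\varphi$ is positive somewhere on the cone. There is a path
from $y$ to a block on which $\varphi$ is positive, except possibly at
$y$. It avoids $T$ and the vector of its first vertex in $\Sigma$ is not
in $S$, a contradiction.

Including trivial paths at $X \cap \Sigma$, we thus obtain $|X|$ disjoint
paths starting in $X$, each meeting $\Sigma$ exactly in its end, with
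linearly independent ends. Treat in turn the edges $g$ of $H$ which are
carriers of ends. By independence, $V(g)$ contains at most two ends. If it
contains one, say $z$, choose $\varphi$ positive at $z$ and zero at all
other ends, and prolong the path within $V^+(g, \varphi)$ until it reaches
a block. If it contains two, choose $\varphi$ with opposite signs at them
and prolong the two paths, within $V^+(g, \varphi)$ and $V^+(g,
-\varphi)$, to the two blocks in $V(g)$. In both cases the paths stay
disjoint and their ends stay independent.

Let $B_p$ be the path which now ends at $V(p)$, or $V(p)$ itself if there
is none. For an edge $g = p \vee q$ of $H$, the connected set $V(g)$ meets
$B_p$ and $B_q$ and no other of these sets. Adding to $B_p$ the inner
vertices of a shortest path in $V(g)$ from $B_p$ to $B_q$, for every such
edge, gives the desired model.
\qed

\bigskip
\noindent
\emph{Proof of Theorem~\ref{thm:indep}.} We use induction on $|X|$ and pass
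to a vertex figure, as in Gr\"unbaum's construction of subdivided complete
graphs~\cite{Gr65}. We may assume that $|X| \ge 2$; let $v \in X$. The
vertices other than $v$ form a linear frame over $[v, \one]$. Its blocks
are the neighbors of $v$, and $X \sm \{v\}$ is linearly independent in it.
Proposition~\ref{prop:move} gives a model of the graph $G([v, \one])$ of
the vertex figure, in which $X \sm \{v\}$ corresponds to an affinely
independent set of vertices. By induction, that graph has a complete minor
rooted at this set. Composing the two models gives a complete minor rooted
at $X \sm \{v\}$ whose sets avoid $v$ and contain neighbors of $v$. It
remains to add $B_v = \{v\}$.
\qed

\begin{proposition} \label{prop:large}
Fix $m$. For all $r$ and $\lambda$ there exists $M(r, \lambda)$ such that
a problem $\Pi$ over a lattice $\lL$ of rank $r$ is solvable, provided
that its frame is linear, its graph has no $K_m$ minor,
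$\omega_\lambda(\Pi) \le 2r-2$ and $|\lL| \ge M(r, \lambda)$.
\end{proposition}

\noindent
\emph{Proof.} We use induction on $r$. For $r \le 2$, the choice $M(r,
\lambda) = 5$ makes the statement vacuous. For $r \ge 3$, take an integer
$D$ as in Theorem~\ref{thm:known} (b) and set
\[ \mu = \max \{ \lambda, M(r-2, \lambda) \}, \qquad
   \nu = \max \{ \mu, M(r-1, \mu), 2^{2D} \}. \]
If the carrier of some terminal in $V$ is $\nu$-heavy, then a descending
path joins that terminal to a $\nu$-heavy block. The induction hypothesis
then applies to either outcome of Proposition~\ref{prop:reduce}. We may
therefore assume that no such carrier is $\nu$-heavy. We will solve $\Pi$
when the number of atoms of $\lL$ is large in terms of $r$ and $\nu$. This
suffices, because $\lL$ is atomic.

Contract each free block to a single vertex, called a \emph{free vertex}.
Every free vertex is adjacent to all terminals outside $V$. By (F1),
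$G(\lL)$ is a minor of $\Gamma$. Hence at least half of the atoms have
degree less than $2D$ in $G(\lL)$, and these atoms are not $\nu$-heavy.
Let $j$ be the number of pairs with both terminals outside $V$, so that $j
< 2r$. Since fewer than $r$ blocks contain terminals, we can choose a set
$Z$ of $\lceil j/2 \rceil$ free vertices whose carriers are not
$\nu$-heavy. Let $X$ be the union of $Z$ and the set of terminals in $V$.
The bound on the weight gives $|X| \le r-1$.

Let $\fF$ be the set of $a \in \lL$ with $a \ge c(x)$ for some $x \in X$.
Then $|\fF| < r\nu$. An element of rank at most two lies above at most two
atoms, and the meet of two distinct elements of rank three is such an
element. Thus, all but at most $2r\nu + (r\nu)^2$ atoms $v$ have the
following property: the elements of $\fF \cap [v, \one]$ have rank at
least three in $\lL$, and at most one of them has rank three. Fix such an
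atom $v$. Its block is a free vertex $o \notin X$.

The set $V' = V \sm \{o\}$ is a linear frame over $[v, \one]$, a lattice
of rank $r-1$. Let $H$ be obtained from $G([v, \one])$ by deleting the
edge which belongs to $\fF$, if there is one. The carriers $c(x) \vee v$
of the elements of $X$ belong to $\fF$, so none of them is a vertex or an
edge of $H$. Proposition~\ref{prop:move} therefore gives a model of $H$ in
$V'$ in which $X$ corresponds to linearly independent rays. By
(\ref{eq:dom}), $o$ has a neighbor in every block of $V'$. Adding $o$ to
the set at one endpoint of the deleted edge yields a model of the whole
graph $G([v, \one])$.

Now apply Theorem~\ref{thm:indep} to the polytope with face lattice $[v,
\one]$ and compose the models. We obtain a complete minor $(B_x)$ in $V$,
rooted at $X$, such that each $B_x$ contains a block $V(v,h)$ of $V'$.
Since $h \notin \fF$, the block $V(v_h) \subseteq V(v,h)$ is a free vertex
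which does not belong to $X$. Denote this element of $B_x$ by $x^*$.

A pair $\{x, y\}$ contained in $V$ can be joined within $B_x \cup B_y$. A
pair $\{x, y\}$ with $x \in V$ and $y \notin V$ can be joined within $B_x
\cup \{y\}$, because $y$ is adjacent to $x^*$. Finally, the vertices $z$
and $z^*$, for $z \in Z$, are at least $j$ distinct free vertices which
have not been used. Each of the remaining $j$ pairs can be joined through
one of them.
\qed

\bigskip
\noindent
\emph{Proof of Theorem~\ref{thm:main}.} Set $k = \lfloor d/2 \rfloor$, $m =
3k$ and $N(d) = M(d+1, 1)$. Consider a $d$-polytope with at least $N(d)$
vertices. Its graph is $2k$-connected by Balinski's theorem. If it has a
$K_{3k}$ minor, then it is $k$-linked by Theorem~\ref{thm:known} (a).
Otherwise, any $k$ disjoint pairs of vertices form a problem over the face
lattice, which has rank $r = d+1$, with a linear frame and with weight $4k
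\le 2r-2$. This problem is solvable by Proposition~\ref{prop:large}.
\qed

\section{Remarks}
\label{sec:rem}

The number $N(d)$ produced by the proof is computable but enormous, owing
to the nested recursion in Proposition~\ref{prop:large}. The stronger half
of \cite[Problem~2]{WW11} is therefore still open.

\begin{question} \label{que:small}
Can one take $N(d) = 3 \lfloor d/2 \rfloor$ in Theorem~\ref{thm:main}, or
at least a polynomial in $d$?
\end{question}

Theorem~\ref{thm:indep} restricts the possible counterexamples, since it
shows that pairs can always be linked when the terminals are affinely
independent. The vertices of a simplicial polytope can be moved into
general position, so that theorem also recovers the bound $\lfloor (d+1)/2
\rfloor$ of Larman and Mani~\cite{LM70} for simplicial $d$-polytopes.

Convexity was used only in Section~\ref{sec:poly}, where linear
independence provides a matroid on the vertices which is compatible with
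the face lattice. We do not know a substitute for it in general.

\begin{question} \label{que:goren}
Is $G(\lL)$ $\lfloor d/2 \rfloor$-linked for every Gorenstein* lattice
$\lL$ of rank $d+1$ with sufficiently many atoms?
\end{question}

\end{document}
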